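\documentclass[11pt,reqno]{amsart}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Normal approximation for the fractional heat equation]
{A short proof of the quantitative central limit theorem for the stochastic
fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Assaad, Nualart, Tudor and Viitasaari on
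the total variation distance between spatial averages of the stochastic
fractional heat equation and the normal law, and of its functional version. The
3P inequality for the stable kernel shows that the contraction which constructs
the solution also bounds Malliavin derivatives by the kernel itself. The normal
approximation then follows from a few lines of H\"older's inequality, for all
noises at once.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=-(-\Delta)^{\alpha/2}u+\sigma(u)\dot W
\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)\equiv1,
\end{equation}
where $0<\alpha\le2$, the function $\sigma$ is Lipschitz with $\sigma(1)\ne0$,
and the Gaussian noise $\dot W$ is white in time and homogeneous in space.

For $\alpha=2$, total variation rates in the central limit theorem for the
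integral of $u(t,\cdot)$ over a large ball were found in \cite{HNV} for white
noise and in \cite{HNVZ} for Riesz covariances. Assaad, Nualart, Tudor and
Viitasaari \cite{ANTV} extended them to all $\alpha$ and to three classes of
noise. Their proof rests on the estimate
\[
\|D_{r,z}u(t,x)\|_p\le C(t-r)^{-\kappa/2}G_{t-r}(x-z)^{1/(2q)},
\]
where $D$ is the Malliavin derivative and $G$ the Green kernel. The exponents
$q$ and $\kappa$ are chosen for each class of noise by the
Hardy--Littlewood--Sobolev or Young inequality, and the estimate comes from
summing a series of iterated integrals. It is then inserted into sixfold spatial
integrals, which are treated separately for integrable and nonintegrable
covariances. The limiting variance is computed with Bessel functions.

We prove the same theorems by the following three steps, and use no result from
\cite{ANTV}.
\begin{enumerate}
\item The density of a stable bridge is at most a constant times the sum of two
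free densities. Because of this, the contraction lemma that gives existence also
gives $\|D_{r,z}u_n(t,x)\|_4\le CG_{t-r}(x-z)$ for the Picard approximations
$u_n$, under Dalang's condition alone.
\item Since $G$ is a probability density, the Malliavin--Stein bound then involves
only two numbers: the volume of the ball and the largest mass that the covariance
gives to a translate of it.
\item Up to a negligible error, the spatial integral is a martingale in $t$. This
yields both the limiting variance and the functional limit theorem.
\end{enumerate}

The inequality in the first step is the 3P inequality of Bogdan and Jakubowski
\cite{BJ}, whose short proof we include. We know of no earlier use of it for this
problem. The closest work is that of Chen, Khoshnevisan, Nualart and Pu. For
$\alpha=2$, they bound the derivative by the Gaussian kernel
\cite[Theorem 6.4]{CKNP1} and deduce the total variation rate for finite
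covariance measures \cite{CKNP2}. As in \cite{ANTV}, our framework is the
Malliavin--Stein method of \cite{NP} in the form introduced in \cite{HNV}, from
which we also take the splitting of the Stein kernel into two terms.
Decorrelation by the Clark--Ocone formula is taken from \cite{HNVZ}, and
exponentially weighted moment norms from \cite{FK}. Martingale limit theorems are
a classical tool for such fluctuations; see the discussion in
\cite[Section 1]{CKNP2}.

Two recent papers concern related equations with white noise in dimension one.
Li, Hu and Yan \cite{LHY} allow a fractional time derivative. Li and Milesis
\cite{LM} obtain rates in the Kolmogorov distance for the classical heat and wave
equations by localization.

Section \ref{sec:main} states the results. Section \ref{sec:prel} lists the
standard tools and proves the bridge inequality. The contraction lemma and
existence are in Section \ref{sec:exist}, and the limit theorems are proved in
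Section \ref{sec:clt}.

\section{Main results}\label{sec:main}

The noise is centered, with
$\E[\dot W(t,x)\dot W(s,y)]=\delta_0(t-s)\gamma(x-y)$. Here $\gamma\neq0$ is a
symmetric tempered measure, nonnegative and nonnegative definite, with Fourier
transform $\widehat\gamma$. For $t>0$ let $G_t$ be the density with Fourier
transform $e^{-t|\xi|^\alpha}$, and put $G_t=0$ for $t\le0$. We write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$. A mild solution of \eqref{spde} is a
jointly measurable adapted field, bounded in $L^2(\Omega)$ on each strip
$[0,T]\times\R^d$, such that $u=1+\cG\sigma(u)$, where
\[
\cG X(t,x)=\int_0^t\int_{\R^d}G_{t-s}(x-y)X(s,y)\,W(ds,dy)
\]
is a Walsh--Dalang integral \cite{Walsh,Da}. The first theorem is known
\cite{Da,FK,ANTV}, and our argument gives it along the way.

\begin{theorem}\label{thm:exist}
Assume Dalang's condition
\begin{equation}\label{dalang}
\int_{\R^d}\frac{\widehat\gamma(d\xi)}{1+|\xi|^\alpha}<\infty.
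\end{equation}
Then \eqref{spde} has a unique mild solution. It is stationary in $x$, and
$\sup_{t\le T,\,x}\|u(t,x)\|_p<\infty$ for all finite $T$ and $p$.
\end{theorem}

For a finite measure $\mu$, let $I_{d-\beta}\mu=|\cdot|^{-\beta}*\mu$ when
$0<\beta<d$, and let $I_0\mu=\mu$.

\begin{assumption}\label{ass}
Condition \eqref{dalang} holds, and $\gamma=I_{d-\beta}\mu$ for some
$0<\beta\le d$ and some finite symmetric measure $\mu$, possibly signed, with
$\mu(\R^d)>0$.
\end{assumption}

\begin{remark}
In \cite[Assumption 2.2]{ANTV} the covariance has this form, and one of the
following is required: (i) $\beta<\alpha\wedge d$; (ii) $\beta=d=1<\alpha$;
(iii) $\beta=d\ge\alpha$ and $\gamma\in L^q(\R^d)$ for some $q>d/\alpha$, together
with \eqref{dalang} if $q>2$. By scaling, $\|G_t*\gamma\|_{L^\infty}$ is then at
most a constant times $t^{-\beta/\alpha}$, $t^{-1/\alpha}$ and
$t^{-d/(\alpha q)}$, respectively. Each is integrable at $0$, which is equivalent
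to \eqref{dalang} by \eqref{k} below. Thus Assumption \ref{ass} covers all three
cases.
\end{remark}

Let $B_R$ be the centered ball of radius $R$, and set
\[
F_R(t)=\int_{B_R}[u(t,x)-1]\,dx,\qquad U=\sigma(u),\qquad
\theta(s)=\E U(s,0),\qquad \Psi(s,z)=\E[U(s,0)U(s,z)].
\]
The limits are expressed through
\[
\varrho(s)^2=
\begin{cases}
\displaystyle\theta(s)^2\,\mu(\R^d)\int_{B_1^2}|x-x'|^{-\beta}\,dx\,dx'
&\text{if }\beta<d,\\[3mm]
\displaystyle|B_1|\int_{\R^d}\Psi(s,z)\,\mu(dz)&\text{if }\beta=d.
\end{cases}
\]
We shall see that the right side is nonnegative. The sign of $\varrho$ plays no
role. The next two statements are Theorems 2.3 and 2.4 of \cite{ANTV}, under our
slightly weaker assumption.

\begin{theorem}\label{thm:tv}
Let Assumption \ref{ass} hold, fix $t>0$, and put $\sigma_R^2=\Var F_R(t)$. Then
$\sigma_R>0$ for all $R>0$, and
$R^{\beta-2d}\sigma_R^2\to\int_0^t\varrho(s)^2ds\in(0,\infty)$ as $R\to\infty$.
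Moreover, with $Z\sim N(0,1)$ and $C=C(t,\alpha,\sigma,\gamma)$,
\[
d_{\rm TV}\big(F_R(t)/\sigma_R,\,Z\big)\le CR^{-\beta/2}\qquad\text{for all }R>0.
\]
\end{theorem}

\begin{theorem}\label{thm:fclt}
Let Assumption \ref{ass} hold, and let $Y$ be a standard Brownian motion. For
every $T>0$, the process $F_R$ has a continuous version on $[0,T]$, and as
$R\to\infty$,
\[
R^{\beta/2-d}F_R\ \Longrightarrow\ \int_0^{\,\cdot}\varrho(s)\,dY_s
\qquad\text{in }C([0,T]).
\]
\end{theorem}

\section{Preliminaries}\label{sec:prel}

From now on $T>0$ is fixed, times lie in $[0,T]$, and \eqref{dalang} holds.
Constants $C$ never depend on $R$ or on points of $[0,T]\times\R^d$. We write
$f(s)$ for $f(s,\cdot)$, and always take jointly measurable versions of random
fields.

\subsection{Malliavin calculus and Stein's method}
Put
\[
\langle f,g\rangle_\gamma=\int_{\R^d}f(y)\,(g*\gamma)(y)\,dy,\qquad
\langle f,g\rangle_\HH=\int_0^T\langle f(s),g(s)\rangle_\gamma\,ds.
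\]
The noise is an isonormal process over the completion $\HH$ of the test functions
for the second product. We shall use repeatedly that
\begin{equation}\label{holder}
\|f\|_\gamma^2\le\|f\|_{L^1}\|f*\gamma\|_{L^\infty}\qquad\text{for }f\ge0.
\end{equation}
Let $\delta(v)$ denote the stochastic integral of an adapted field $v$ over
$[0,T]\times\R^d$. If $p\ge2$ and $\|v(s,y)\|_p\le f(s,y)$, then the
Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{bdg}
\|\delta(v)\|_p\le c_p\big\|\,\|v\|_\HH\big\|_p\le c_p\|f\|_\HH,\qquad c_2=1.
\end{equation}

We need three standard facts about the derivative $D$ and its Sobolev spaces
$\D^{1,p}$. The first is the commutation rule \cite[Section 1.3]{Nu}: if
$v\in\D^{1,2}(\HH)$ is adapted, then $\delta(v)\in\D^{1,2}$ and
\begin{equation}\label{comm}
D\delta(v)=v+\delta(Dv).
\end{equation}
Consequently, for adapted $h\in L^2(\Omega;\HH)$ and
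$D_hv(s,y)=\langle Dv(s,y),h\rangle_\HH$,
\begin{equation}\label{commh}
\langle D\delta(v),h\rangle_\HH=\langle v,h\rangle_\HH+\delta(D_hv).
\end{equation}
Indeed, let $h=\xi\one_{(a,b]}e$, where $e$ is a spatial test function and $\xi$
is bounded and measurable at time $a$. Then $D_hv$ vanishes up to time $a$, so
$\xi$ can be moved inside the stochastic integral in \eqref{comm}. Sums of such
$h$ are dense among adapted processes. Both sides of \eqref{commh} are continuous
in probability as functions of $h$, because
$\|D_hv\|_\HH\le\|Dv\|_{\HH\otimes\HH}\|h\|_\HH$.

The second fact is the Clark--Ocone formula
$F=\E F+\int\E[D_{r,z}F\mid\mathcal F_r]\,W(dr,dz)$ for $F\in\D^{1,2}$, where
$(\mathcal F_r)$ is the filtration of the noise \cite[Proposition 6.3]{CKNP1}. By
the isometry and the Cauchy--Schwarz inequality, it gives
\begin{equation}\label{cov}
|\Cov(F,F')|\le\langle f,f'\rangle_\HH\quad\text{if }\
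\|D_{r,z}F\|_2\le f(r,z)\ \text{ and }\ \|D_{r,z}F'\|_2\le f'(r,z).
\end{equation}

The third is the Malliavin--Stein bound \cite[Theorem 8.2.1]{NN}: if
$F=\delta(v)\in\D^{1,2}$ and $\varsigma^2=\E F^2>0$, then
\begin{equation}\label{stein}
d_{\rm TV}(F/\varsigma,Z)\le2\varsigma^{-2}\sqrt{\Var\langle DF,v\rangle_\HH}.
\end{equation}

\subsection{The fractional Green kernel}
The $G_t$, $t>0$, are positive symmetric probability densities, with
$G_s*G_t=G_{s+t}$ and $G_t(x)=t^{-d/\alpha}G_1(t^{-1/\alpha}x)$. They are Gaussian
for $\alpha=2$. For $\alpha<2$ they are mixtures of centered Gaussian densities,
and by \cite{BG},
\begin{equation}\label{twosided}
G_t(x)\asymp\min\big(t^{-d/\alpha},\,t|x|^{-d-\alpha}\big)
\qquad\text{uniformly in }t>0,\ x\in\R^d.
\end{equation}
Fourier inversion, applied to each Gaussian in the mixture, shows that
$G_t*\gamma$ is largest at the origin, and that
\begin{equation}\label{k}
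k(t):=\|G_t*\gamma\|_{L^\infty}
=(2\pi)^{-d}\int_{\R^d}e^{-t|\xi|^\alpha}\,\widehat\gamma(d\xi).
\end{equation}
Thus $k$ is nonincreasing, and \eqref{dalang} says that
$\int_0^\infty e^{-\lambda t}k(t)\,dt<\infty$ for all $\lambda>0$, or equivalently
that $k$ is integrable at $0$. Also $\|G_t\|_\gamma^2\le k(t)$ by \eqref{holder}.

\subsection{A bridge inequality}

\begin{proposition}\label{prop:bridge}
For $0<s<t$, $x\in\R^d$ and $\tau=\min(s,t-s)$,
\[
\|G_{t-s}(x-\cdot)\,G_s(\cdot)\|_\gamma^2\le C\,k(\tau/2)\,G_t(x)^2.
\]
\end{proposition}

\begin{proof}
The function $b(y)=G_{t-s}(x-y)G_s(y)/G_t(x)$ is a probability density. By
\eqref{holder}, it is enough to show that $b*\gamma\le Ck(\tau/2)$.

If $\alpha=2$, then $b(y)=G_{s(t-s)/t}(y-sx/t)$ and $s(t-s)/t\ge\tau/2$, so this
holds with $C=1$. Let $\alpha<2$. One of $s$, $t-s$ is at least $t/2$, and one of
$|y|$, $|x-y|$ is at least $|x|/2$. Hence \eqref{twosided} gives
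\[
\min\big(G_s(y),G_{t-s}(x-y)\big)
\le C\min\big(t^{-d/\alpha},\,t|x|^{-d-\alpha}\big)\le CG_t(x).
\]
A product of two positive numbers is at most their minimum times their sum. This
proves the 3P inequality $b(y)\le C[G_s(y)+G_{t-s}(x-y)]$, and so
$b*\gamma\le C[k(s)+k(t-s)]\le2Ck(\tau/2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

A \emph{weight} is either the function $w\equiv1$ or one of the functions
$w(s,y)=G_{s-r}(y-z)$, where $(r,z)\in[0,T]\times\R^d$. Given $p\ge2$ and
$\lambda>0$, let $[X]_w$ be the least constant such that
\[
\|X(s,y)\|_p\le[X]_w\,e^{\lambda s}w(s,y)
\qquad\text{for all }(s,y)\in[0,T]\times\R^d.
\]
Fix a Lipschitz constant $L\ge1$ for $\sigma$.

\begin{lemma}\label{lem:contr}
For each $p\ge2$ there is $\lambda>0$ such that
$[\cG X]_w\le\frac1{2L}[X]_w$ for every weight $w$ and every adapted field $X$
with $[X]_w<\infty$.
\end{lemma}

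\begin{proof}
By \eqref{bdg},
\[
\|\cG X(t,x)\|_p^2\le c_p^2\,[X]_w^2\,e^{2\lambda t}
\int_0^te^{-2\lambda(t-s)}\|G_{t-s}(x-\cdot)\,w(s,\cdot)\|_\gamma^2\,ds.
\]
If $w\equiv1$, the squared norm in the integral is at most $k(t-s)$. For the other
weights it vanishes unless $s>r$, and then Proposition \ref{prop:bridge} bounds it
by $Ck(\tau/2)w(t,x)^2$ with $\tau=\min(s-r,t-s)$. Since $t-s\ge\tau$, in both
cases the integral is at most
\[
C\,w(t,x)^2\int_0^\infty e^{-2\lambda\tau}k(\tau/2)\,d\tau.
\]
The last integral tends to $0$ as $\lambda\to\infty$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By the lemma, $X\mapsto1+\cG\sigma(X)$ is a contraction of the complete space of
adapted fields with $[X]_1<\infty$, where modifications are identified. The choice
$p=2$ gives existence and uniqueness, and larger $p$ give the moment bounds. The
law of the noise is invariant under spatial shifts. Hence the iterates started
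from $1$ are stationary in $x$, and so is their limit (cf.\ \cite[Lemma 18]{Da}).
\end{proof}

\section{Proofs of Theorems \ref{thm:tv} and \ref{thm:fclt}}\label{sec:clt}

\subsection{Bound for the Malliavin derivative}
We differentiate only smooth Picard approximations of $U=\sigma(u)$. The
inequalities that we deduce will pass to the limit.

\begin{proposition}\label{prop:D}
There are a constant $K$ and adapted fields $U_n$, with $U_n(s,y)\in\D^{1,2}$,
such that $\sup_{s,y}\|U_n(s,y)-U(s,y)\|_4\to0$ and, for all $n,r,s,y,z$,
\begin{equation}\label{Dbound}
\|U_n(s,y)\|_4\le K,\qquad\|D_{r,z}U_n(s,y)\|_4\le KG_{s-r}(y-z).
\end{equation}
\end{proposition}

\begin{proof}
Take $p=4$ and $\lambda$ as in Lemma \ref{lem:contr}. By mollification, choose
$\sigma_n\in C^1(\R)$ with $|\sigma_n'|\le L$ and
$\varepsilon_n=\sup|\sigma_n-\sigma|\to0$. Define
\[
u_0=1,\qquad U_n=\sigma_n(u_n),\qquad u_{n+1}=1+\cG U_n.
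\]
The lemma gives $[u_{n+1}-u]_1\le\frac12[u_n-u]_1+\varepsilon_n$. Therefore
$u_n\to u$ and $U_n\to U$ in $L^4(\Omega)$, uniformly in $(s,y)$, and
$A=\sup_{n,s,y}\|U_n(s,y)\|_4$ is finite. Set $K=2ALe^{\lambda T}$.

We show by induction that $u_n(s,y)\in\D^{1,2}$, and that $[D_{r,z}u_n]_w\le2A$
for all $(r,z)$, where $w(s,y)=G_{s-r}(y-z)$. This is clear for $n=0$. If it holds
for $n$, the chain rule gives $D_{r,z}U_n=\sigma_n'(u_n)D_{r,z}u_n$, and
\eqref{Dbound} follows. In particular
$\big\|\,\|DU_n(s,y)\|_\HH\big\|_4^2\le K^2\int_0^Tk$, so that
\begin{equation}\label{member}
fU_n\in\D^{1,4}(\HH)\qquad\text{for every function $f\ge0$ with }\|f\|_\HH<\infty.
\end{equation}
Thus \eqref{comm} applies to the integral defining $u_{n+1}(t,x)$. By the
stochastic Fubini theorem, a version of the derivative is
\[
D_{r,z}u_{n+1}(t,x)=G_{t-r}(x-z)\,U_n(r,z)+\cG(D_{r,z}U_n)(t,x).
\]
The lemma now yields $[D_{r,z}u_{n+1}]_w\le A+\frac12[D_{r,z}u_n]_w\le2A$.
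\end{proof}

\subsection{Asymptotic behavior of the variance}
Assumption \ref{ass} is in force from here on. Put $\varphi_h=G_h*\one_{B_R}$ for
$h>0$, and $\varphi_h=\one_{B_R}$ for $h\le0$. Since
$\sup_x\int_{B_R}|x-y|^{-\beta}dy\le CR^{d-\beta}$ for $\beta<d$, and $\mu$ is
finite, we have for all $h$
\begin{equation}\label{phi}
\|\varphi_h\|_{L^1}=|B_R|,\qquad\|\varphi_h*\gamma\|_{L^\infty}\le CR^{d-\beta}.
\end{equation}
By the stochastic Fubini theorem,
\begin{equation}\label{FR}
F_R(t)=\int_0^t\int_{\R^d}\varphi_{t-s}(y)\,U(s,y)\,W(ds,dy).
\end{equation}
We compare $F_R$ with the continuous martingale
$M_R(t)=\int_0^t\int_{B_R}U(s,y)\,W(ds,dy)$.

\begin{lemma}\label{lem:mart}
For each $p\ge2$, the difference $N_R=F_R-M_R$ satisfies
\[
\|N_R(t)-N_R(t')\|_p\le CR^{d-\beta/2}R^{-\alpha/4}|t-t'|^{1/4}.
\]
\end{lemma}

\begin{proof}
The symmetric difference of $B_R$ and $B_R+y$ has volume at most
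$CR^d\min(1,|y|/R)\le CR^d(|y|/R)^{\alpha/2}$. Hence, for $h>0$, scaling gives
\[
\|\varphi_h-\varphi_0\|_{L^1}\le CR^{d-\alpha/2}\int_{\R^d}|y|^{\alpha/2}G_h(y)\,dy
=CR^{d-\alpha/2}h^{1/2}.
\]
Convolution with $G_a$ contracts $L^1$, so the same bound holds for
$\|\varphi_{a+h}-\varphi_a\|_{L^1}$, for every real $a$. Now
$N_R(t)-N_R(t')=\delta(fU)$ with $f(s)=\varphi_{t-s}-\varphi_{t'-s}$. By
\eqref{bdg}, \eqref{holder} and \eqref{phi}, its squared $L^p(\Omega)$ norm is at
most $CR^{d-\alpha/2}|t-t'|^{1/2}R^{d-\beta}$.
\end{proof}

\begin{proposition}\label{prop:var}
For $0<t\le T$ we have $\E F_R(t)^2>0$ for every $R>0$, and
\[
\lim_{R\to\infty}R^{\beta-2d}\,\E F_R(t)^2
=\lim_{R\to\infty}R^{\beta-2d}\,\E M_R(t)^2=\int_0^t\varrho(s)^2ds\in(0,\infty).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mart} with $t'=0$, it suffices to find the limit for $M_R$. The
function $g(z)=|B_1\cap(B_1+z)|$ is continuous with compact support. Put
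$\nu_R(dz)=R^{\beta-d}g(z/R)\gamma(dz)$. By stationarity,
\begin{equation}\label{nu}
R^{\beta-2d}\,\E\|\one_{B_R}U(s)\|_\gamma^2=\int_{\R^d}\Psi(s,z)\,\nu_R(dz).
\end{equation}
This quantity is nonnegative, and it is bounded in $(s,R)$ by \eqref{holder} and
\eqref{phi}. Its integral over $s\in[0,t]$ is $R^{\beta-2d}\E M_R(t)^2$. So we need
only show that it tends to $\varrho(s)^2$. For $\beta=d$ this is dominated
convergence.

Let $\beta<d$. The function $I_{d-\beta}g=|\cdot|^{-\beta}*g$ is bounded and
continuous, so a change of variables gives
\[
\nu_R(\R^d)=\int_{\R^d}(I_{d-\beta}g)(y/R)\,\mu(dy)\longrightarrow
\mu(\R^d)\int_{B_1^2}|x-x'|^{-\beta}\,dx\,dx'.
\]
Also, the $\nu_R$-mass of each bounded set tends to $0$. Since $\Psi$ is bounded,
it remains to check that $\Psi(s,z)\to\theta(s)^2$ as $|z|\to\infty$. Applying
\eqref{cov} and \eqref{Dbound} to $U_n(s,0)$ and $U_n(s,z)$, and letting
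$n\to\infty$, we get
\[
|\Psi(s,z)-\theta(s)^2|\le K^2\int_0^s(G_{2r}*\gamma)(z)\,dr.
\]
The integrand is at most $k(r)$. It equals $(G_{2r}*|\cdot|^{-\beta}*\mu)(z)$,
which vanishes at infinity, as one sees by splitting $|\cdot|^{-\beta}$ into its
parts on $B_1$ and on $B_1^c$. Dominated convergence finishes the check.

We turn to positivity, for any $\beta$. As $s\downarrow0$, we have
$\|u(s,y)-1\|_2^2\le K^2\int_0^sk\to0$. Thus $\theta(s)\to\sigma(1)\neq0$, and
$\Psi(s,z)\to\sigma(1)^2$ uniformly in $z$. Hence $\varrho(s)^2>0$ for small $s$.
Finally, \eqref{FR} and Jensen's inequality give
$\E F_R(t)^2\ge\int_0^t\theta(s)^2\|\varphi_{t-s}\|_\gamma^2\,ds$. This is positive
because $\varphi_{t-s}>0$ everywhere and $\gamma\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tv}}
The next bound uses nothing about $\gamma$ beyond \eqref{dalang}.

\begin{proposition}\label{prop:main}
Let $\phi\ge0$ be a measurable function on $[0,T]\times\R^d$ with
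$\|\phi(s)\|_{L^1}\le V$ and $\|\phi(s)*\gamma\|_{L^\infty}\le m$ for all $s$. Put
$v=\phi U$ and $\eta=K^2(Tm)^{3/2}V^{1/2}$. Then
\begin{equation}\label{varQ}
\Var\big(\|v\|_\HH^2\big)\le4\eta^2,
\end{equation}
and, provided that $\varsigma^2=\E\,\delta(v)^2>0$,
\begin{equation}\label{tv}
d_{\rm TV}\big(\delta(v)/\varsigma,Z\big)\le6\eta/\varsigma^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{holder}, $\|\phi\|_\HH^2\le TmV$. By \eqref{bdg}, $\phi U_n\to\phi U$ in
$L^4(\Omega;\HH)$, so the squared norms and the stochastic integrals converge in
$L^2(\Omega)$. The total variation distance is lower semicontinuous under
convergence in law. We may therefore take $v=\phi U_n$, which belongs to
$\D^{1,4}(\HH)$ by \eqref{member}. Minkowski's inequality and \eqref{Dbound} give
\begin{equation}\label{two}
\|(v(s)*\gamma)(y)\|_4\le Km,\qquad
\|D_{r,z}v(s,y)\|_4\le K\phi(s,y)\,G_{s-r}(y-z).
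\end{equation}
We multiply these two bounds and integrate, first in $(s,y)$ and then in $(r,z)$.

First, $D_{r,z}\|v\|_\HH^2=2\iint D_{r,z}v(s,y)\,(v(s)*\gamma)(y)\,dy\,ds$. By
\eqref{two} and H\"older's inequality,
\[
\big\|D_{r,z}\|v\|_\HH^2\big\|_2\le2K^2m\,\psi(r,z),\qquad\text{where}\quad
\psi(r)=\int_r^TG_{s-r}*\phi(s)\,ds.
\]
Since $G_{s-r}$ is a probability density, $\|\psi(r)\|_{L^1}\le TV$ and
$\|\psi(r)*\gamma\|_{L^\infty}\le Tm$. Hence $\|\psi\|_\HH^2\le T^3mV$ by
\eqref{holder}, and \eqref{cov} gives \eqref{varQ}.

Second, $D_vv(s,y)=\iint D_{r,z}v(s,y)\,(v(r)*\gamma)(z)\,dz\,dr$. In the same way,
\[
\|D_vv(s,y)\|_2\le K^2Tm\,\phi(s,y),\qquad\text{so}\qquad
\|\delta(D_vv)\|_2\le K^2Tm\|\phi\|_\HH\le\eta
\]
by \eqref{bdg}. By \eqref{commh},
$\langle D\delta(v),v\rangle_\HH=\|v\|_\HH^2+\delta(D_vv)$. This variable has
standard deviation at most $2\eta+\eta$, and \eqref{stein} gives \eqref{tv}.
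\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
The assertions about $\sigma_R$ are in Proposition \ref{prop:var}. Apply
\eqref{tv} with $T=t$ and $\phi(s)=\varphi_{t-s}$, so that $\delta(v)=F_R(t)$ by
\eqref{FR}. By \eqref{phi} we may take $V=|B_R|$ and $m=CR^{d-\beta}$, which gives
$\eta\le CR^{2d-3\beta/2}$. There are $c,R_0>0$ such that
$\sigma_R^2\ge cR^{2d-\beta}$ for $R\ge R_0$. For these $R$,
\[
d_{\rm TV}\big(F_R(t)/\sigma_R,Z\big)\le6\eta/\sigma_R^2\le CR^{-\beta/2}.
\]
For $R<R_0$ the bound holds with a larger $C$, because $d_{\rm TV}\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fclt}}
Apply Kolmogorov's criterion \cite[Theorem I.2.1]{RY} to Lemma \ref{lem:mart} with
$p=8$. It shows that $N_R$, and hence $F_R$, has a continuous version, and that
\[
\Big\|\sup_{t\le T}R^{\beta/2-d}|N_R(t)|\Big\|_8\le CR^{-\alpha/4}.
\]
It is therefore enough to prove the theorem for $M_R$. Its quadratic variation is
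$\langle M_R\rangle_t=\|\phi U\|_\HH^2$ with $\phi=\one_{[0,t]\times B_R}$. By
\eqref{varQ} and \eqref{phi}, the variance of $R^{\beta-2d}\langle M_R\rangle_t$ is
at most $CR^{-\beta}$. By Proposition \ref{prop:var}, its mean tends to
$\int_0^t\varrho(s)^2ds$. Hence, for each $t$,
\[
\big\langle R^{\beta/2-d}M_R\big\rangle_t\longrightarrow\int_0^t\varrho(s)^2ds
\qquad\text{in probability}.
\]
We conclude by the martingale central limit theorem \cite[Theorem 7.1.4]{EK}: if
continuous martingales start at $0$ and their quadratic variations converge in
probability, at each time, to a continuous deterministic function, then they
converge in law in $C([0,T])$ to the centered Gaussian process with independent
increments having that function as its variance. \qed

\end{document}
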